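\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Chow's theorem and Levi-flat geometry]{Chow's theorem fails for Levi-flat hypersurfaces and holds for Levi foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. We construct an irreducible real analytic Levi-flat hypersurface in $\Pe^n$ all of whose Levi leaves are Zariski dense. It lies in no real algebraic hypersurface. In the opposite direction, we prove that every singular real analytic foliation of $\Pe^n$ by complex hypersurfaces is defined by a polynomial $1$-form, with no assumption on its leaves or on its singular set. Such a foliation is either holomorphic or a rational pull-back of the foliation of $\Pe^2$ by the lines defined over $\R$.
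\end{abstract}

\maketitle

\section{Introduction}

By Chow's theorem \cite{chow}, a closed complex analytic subset of $\Pe^n$ is cut out by polynomials. Real analytic sets obey no such rule, but one may hope to recover algebraicity for real analytic objects that are made of complex hypersurfaces. There are two of these. A real analytic hypersurface $M$ is \emph{Levi-flat} if its regular part $M_{reg}$ is foliated by complex hypersurfaces, the \emph{Levi leaves}. A \emph{singular Levi foliation} is a real analytic foliation of real codimension two, with singularities, whose leaves are complex hypersurfaces.

Lebl \cite{lebl1} proved that a Levi-flat hypersurface of $\Pe^n$ lies in a real algebraic one if it has infinitely many algebraic leaves and is everywhere locally tangent to a singular holomorphic foliation. Fern\'andez-P\'erez, Mol and Rosas \cite{fmr} obtained a rational first integral for both kinds of objects, assuming that all leaves are algebraic and that the singular set has real dimension at most $2n-4$. Sc\'ardua \cite{scardua} has recently given criteria in terms of the dicritical singularities of an ambient holomorphic foliation. All these results have a hypothesis on the global behavior of the leaves. A true analogue of Chow's theorem would have the algebraicity of the leaves in its conclusion.

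In the plane there are counterexamples. Lebl \cite{lebl2} found a Levi-flat hypersurface of $\Pe^2$, foliated by lines, that lies in no real algebraic hypersurface. Alkateeb and Rebelo \cite{ar} found examples with dense leaves, invariant by Riccati foliations. These do not give examples in higher dimension by taking cones, because a complex cone that is real analytic at its vertex is algebraic. Moreover, $\Pe^n$ is known to be more rigid for $n\geq3$: by Lins Neto \cite{ln}, it contains no smooth real analytic Levi-flat hypersurface.

We settle the question for $n\geq 3$, for both kinds of objects. For hypersurfaces the answer is negative.

\begin{main}\label{thm:hyp}
For every $n\geq3$ there is an irreducible real analytic Levi-flat hypersurface $M\subset\Pe^n$ each of whose Levi leaves is Zariski dense in $\Pe^n$. No nonempty open subset of $M_{reg}$ lies in a real algebraic hypersurface; in particular, $M$ is not semialgebraic.

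For $n=3$, one can moreover arrange that $M$ contains no complex algebraic surface and that the analytic continuation of every Levi leaf is dense in $\overline{M_{reg}}$.
\end{main}

To our knowledge, these are the first Levi-flat hypersurfaces in $\Pe^n$, $n\geq 3$, that are not semialgebraic. They are images, under branched coverings, of hypersurfaces modeled on the classical examples of Nemirovski \cite{nem} and Grauert (see \cite[Example 8]{fs}). Such an image has ``umbrella handles'' along the branch locus, as in the examples of \cite{brunella,lebl2}. For the image to lie in a closed real analytic set, the handles have to close up, and this is the point of the construction.

For Levi foliations the answer is positive, and there is a complete classification.

\begin{main}\label{thm:fol}
Let $\G$ be a singular real analytic Levi foliation on $\Pe^n$, $n\geq3$. Then exactly one of the following holds.
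\begin{enumerate}
\item $\G$ is a singular holomorphic foliation.
\item There is a dominant rational map $P=[P_0:P_1:P_2]:\Pe^n\dashrightarrow\Pe^2$ such that $\G$ is defined by the $1$-form $\det(P,\bar P,dP)$. Its leaves lie in the hypersurfaces $c_0P_0+c_1P_1+c_2P_2=0$ with $[c_0:c_1:c_2]\in\R\Pe^2$.
\end{enumerate}
\end{main}

The model in (2), with $P$ the identity of $\Pe^2$, is an example of J.-M. Lion (see \cite{cs,fmr}). It is thus the source of all non-holomorphic Levi foliations on $\Pe^n$, $n\geq3$.

\begin{cor*}
A singular real analytic Levi foliation on $\Pe^n$, $n\geq3$, whose singular set has real dimension less than $2n-2$ is holomorphic.
\end{cor*}

Together with the Darboux--Jouanolou theorem, this contains the result of \cite{fmr} on Levi foliations for $n\geq3$. We leave two questions open. The first is whether Theorem \ref{thm:fol} holds for $n=2$. The second is whether, for $n\geq 3$, a Levi-flat hypersurface with $\dim_\R\sing(\overline{M_{reg}})\leq 2n-4$ must have algebraic leaves. In our examples this dimension is $2n-2$.

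Section \ref{sec:prelim} collects general facts on Levi-flat hypersurfaces, and Theorem \ref{thm:hyp} is proved in Section \ref{sec:fail}. In Section \ref{sec:conn} we prove a connectedness theorem for hypersurfaces of $\Pe^n$ that need not be closed. In Section \ref{sec:fol} we attach an analogue of the Segre varieties to a non-holomorphic Levi foliation, and combine it with the connectedness theorem to prove Theorem \ref{thm:fol}. The last two sections do not depend on Section \ref{sec:fail}.

\section{Singular Levi-flat hypersurfaces and their handles}\label{sec:prelim}

A \emph{real analytic subset} of a complex manifold $X$ of dimension $n$ is a closed subset that is locally the zero set of a real analytic function. As in \cite{fmr,lebl2}, the equations are only local. It is \emph{irreducible} if it is not the union of two proper real analytic subsets, and it is a \emph{hypersurface} if its dimension is $2n-1$. For a hypersurface $M$, we write $M_{reg}$ for the set of points near which $M$ is a real analytic submanifold of dimension $2n-1$, and $\sing(\overline{M_{reg}})=\overline{M_{reg}}\setminus M_{reg}$.

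Two standard facts are used throughout. The first is the \emph{identity principle}: the preimage of a real analytic subset under a real analytic map from a connected manifold is either everything or nowhere dense. The second is \emph{polarization}: a holomorphic function on a connected complex manifold is zero if it vanishes on a totally real submanifold of maximal dimension. We write $\bar X$ for $X$ with the conjugate complex structure. The diagonal of $X\times\bar X$ is such a submanifold.

The first lemma is the usual argument with Segre varieties, see \cite{lebl1}.

\begin{lem}\label{lem:segre}
A connected complex submanifold $L$ of an open subset of $\Pe^n$ that lies in a real algebraic hypersurface also lies in a complex algebraic hypersurface.
\end{lem}

\begin{proof}
Let $\rho(z,\bar z)$ be a nonzero bihomogeneous polynomial vanishing on $L$. By polarization, $\rho(z,\bar w)=0$ for all $z,w\in L$. If $\rho(\cdot,\bar w)\not\equiv0$ for some $w\in L$, this is the required equation. Otherwise, view $\rho$ as a polynomial in $z$ and take the conjugate of one of its nonzero coefficients.
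\end{proof}

\begin{lem}\label{lem:image}
Let $\pi:Y\to X$ be a holomorphic map with discrete fibers between complex manifolds of dimension $n$. Let $F:Y\to\C$ be a holomorphic submersion, and suppose that $N=F^{-1}(\R)$ is nonempty.
\begin{enumerate}
\item Let $M\supset\pi(N)$ be a real analytic subset of $X$ such that $M\setminus\pi(N)$ has zero $(2n-1)$-dimensional measure. Then $M$ is a Levi-flat hypersurface and $\overline{M_{reg}}=\overline{\pi(N)}$. A Levi leaf through $\pi(y)$, with $y\in N$, contains the image of a neighborhood of $y$ in the fiber of $F$.
\item Let $M'\supset\pi(N)$ be any real analytic subset of $X$, and let $y_0\in N$. If $y,y'$ are close enough to $y_0$ and satisfy $\pi(y)=\pi(y')$ and $F(y)=\overline{F(y')}$, then $\pi(y)\in M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\pi$ is a local biholomorphism outside a proper complex analytic subset, which meets $N$ in a set of measure zero. Hence $\dim M=2n-1$ and $\overline{M_{reg}}=\overline{\pi(N)}$. Near almost every point, $M_{reg}$ is the biholomorphic image of a piece of $N$, so its Levi form vanishes identically. The last assertion holds because a holomorphic map from a connected manifold into $M_{reg}$ takes values in one leaf.

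(2) Let $\rho(z,\bar z)$ be an equation of $M'$ near $\pi(y_0)$. The function $\rho(\pi(y),\overline{\pi(y')})$ is holomorphic near $(y_0,y_0)\in Y\times\bar Y$. It vanishes on the diagonal of $N$, which is totally real of maximal dimension in the complex manifold $\{F(y)=\overline{F(y')}\}$. By polarization it vanishes on this manifold near $(y_0,y_0)$.
\end{proof}

The points given by (2) with $y\neq y'$ form the \emph{handles} of $\pi(N)$. They belong to every real analytic set that contains $\pi(N)$.

\section{The failure of Chow's theorem}\label{sec:fail}

We give two constructions, one for $n\geq4$ and one for $n=3$. In each case the assertion about real algebraic hypersurfaces in Theorem \ref{thm:hyp} follows from the Zariski density of the leaves and Lemma \ref{lem:segre}.

\subsection*{Dimension at least four}

Let $E=\C^*/2^{\Z}$, and let $\mathcal L$ be a line bundle of degree $n+1$ on this elliptic curve. We identify $\Pe^n$ with the space of lines in $H^0(E,\mathcal L)$. A number $\zeta\in\C^*$ is a \emph{root} of $z=[s]\in\Pe^n$ if $s$ vanishes at the class $[\zeta]\in E$.

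Fix distinct points $a,b\in E$. Evaluation at $a$ and at $b$ gives two linear forms $z_0,z_1$. Put $f=z_1/z_0$ and $H=\{z_0z_1=0\}$, and define
\[
M=H\cup\{z\notin H:\ f(z)\zeta=\overline{f(z)\zeta'}\ \text{ for some roots }\zeta,\zeta'\text{ of }z\}.
\]

\begin{lem}\label{lem:an1}
$M$ is a real analytic subset of $\Pe^n$.
\end{lem}

\begin{proof}
Given $p\in\Pe^n$, choose $r>0$ so that no root of $p$ has modulus $r$. Every $z$ near $p$ has exactly $n+1$ roots $\zeta_0,\dots,\zeta_n$ in the annulus $r<|\zeta|<2r$, counted with multiplicity. Their symmetric functions are holomorphic in $z$.

The equation defining $M$ forces $|\zeta|=|\zeta'|$, and it is preserved when both roots are multiplied by $2$. So we may take both roots in the annulus. Near $p$, therefore, $M$ is the zero set of
\[
\prod_{j,k=0}^n\bigl(z_1\bar z_0\,\zeta_j-\bar z_1z_0\,\bar\zeta_k\bigr).
\]
This product is symmetric in the $\zeta_j$ and, separately, in the $\bar\zeta_k$. Hence it is a real analytic function of $z$.
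\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp} for $n\geq4$]
Let $\C^\circ\subset\C^*$ be the preimage of $E\setminus\{a,b\}$. Consider
\begin{align*}
Y&=\{(z,\zeta):\ z_0\neq0,\ \zeta\in\C^\circ,\ \operatorname{div}(z)\geq[\zeta]\},\\
Y'&=\{(z,\zeta,\zeta'):\ z\notin H,\ \zeta,\zeta'\in\C^\circ,\ \operatorname{div}(z)\geq[\zeta]+[\zeta']\},
\end{align*}
and write $\pi$ for either projection to $\Pe^n$. By Riemann--Roch, the sections of $\mathcal L$ restrict surjectively to every effective divisor of degree at most $n$, in particular to $[\zeta]+[\zeta']+a+b$. It follows that
\[
(\zeta,f):Y\to\C^\circ\times\C\qquad\text{and}\qquad(\zeta,\zeta',f):Y'\to\C^\circ\times\C^\circ\times\C^*
\]
are bundles of affine spaces, of dimensions $n-2$ and $n-3$.

Thus $F=f\zeta$ is a submersion on the connected manifold $Y$. Its fibers are connected, and so is $N=F^{-1}(\R)$. Next, let
\[
N'=\{f\zeta=\overline{f\zeta'}\}\subset Y'.
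\]
The equation reads $\zeta'=\bar\zeta\bar f/f$. So $N'$ is an affine bundle over the complement, in $\C^*\times\C^*$, of a locally finite union of real surfaces. Hence $N'$ is a connected real analytic manifold of dimension $2n-2$.

If $f\zeta=\overline{f\zeta'}$ and $[\zeta]=[\zeta']$, then $\zeta=\zeta'$, because the moduli agree. Therefore
\[
M=H\cup\pi(N)\cup\pi(N').
\]
By Lemma \ref{lem:image}(1), $M$ is a Levi-flat hypersurface.

A dense set of points of $H$ have only one of $z_0,z_1$ equal to zero, and have two simple roots $\zeta_1,\zeta_2\in\C^\circ$ with $\zeta_1/\zeta_2\notin\R$. Near such a point, $\overline{\pi(N)}$ contains the two smooth hypersurfaces $\im(z_1\bar z_0\zeta_j)=0$, which cross transversally along $H$. Consequently $H\subset\overline{\pi(N)}$ and $H\cap M_{reg}=\emptyset$. The set $H\cup\pi(N)$ is closed, as one sees by taking roots in an annulus. Hence $M_{reg}\subset\pi(N)\setminus H$.

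\emph{The leaves are Zariski dense.} Suppose a homogeneous polynomial $Q$ vanishes on a Levi leaf. By Lemma \ref{lem:image}(1) and the identity principle, $Q$ vanishes on $\pi(F^{-1}(c))$ for some real $c\neq0$. This set does not change when $c$ is replaced by $c/2$. So $Q\circ\pi$ vanishes on all the fibers $F^{-1}(2^{-k}c)$. These accumulate on $F^{-1}(0)$, and therefore $Q=0$.

\emph{$M$ is irreducible.} Suppose $M$ is the union of two real analytic subsets. Since $N$ is connected, one of them, say $M'$, contains $\pi(N)$, and hence also $H$. The manifold $N'$ has points of the form $(z,\zeta,\zeta)$. By Lemma \ref{lem:image}(2), applied at $y_0=(z,\zeta)$, the set $M'$ contains the image of a neighborhood of such a point in $N'$. Since $N'$ is connected, $M'\supset\pi(N')$. Thus $M'=M$.
\end{proof}

\subsection*{Dimension three}

Put $\lambda_1=1$, $\lambda_2=\sqrt2$ and $\Lambda_j=\lambda_j\Z+i\Z$. The Weierstrass function $\wp_j$ of $\Lambda_j$ satisfies $\overline{\wp_j(u)}=\wp_j(\bar u)$. In $\Pe^3$, consider the disjoint lines $B_1=\{z_0=z_1=0\}$ and $B_2=\{z_2=z_3=0\}$. Let
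\[
Y=\{(z,u,v):\ z\notin B_1\cup B_2,\ z_0/z_1=\wp_1(u),\ z_2/z_3=\wp_2(v)\}.
\]
This is a $\C^*$-bundle over $\C^2$, and the projection $\pi:Y\to\Pe^3$ has discrete fibers. Put $F=u+v-i/4$ and $N=F^{-1}(\R)$. For $k=0,1$, put
\[
N_{1,k}=\{\re u=\tfrac k2\lambda_1,\ \im v=\tfrac14\},\qquad
N_{2,k}=\{\im u=\tfrac14,\ \re v=\tfrac k2\lambda_2\}.
\]
These are connected real analytic manifolds, with $\dim N=5$ and $\dim N_{j,k}=4$. Define
\[
M=B_1\cup B_2\cup\pi(N)\cup\bigcup_{j,k}\pi(N_{j,k}).
\]
The $\wp_j$ are even and periodic. So, for $(z,u,v)\in Y$, we have $z\in M$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $2\im(v\pm u)\in\frac12+\Z$ for some choice of sign;
\item[(b)] $2\re u\in\lambda_1\Z$ and $2\im v\in\frac12+\Z$;
\item[(c)] $2\im u\in\frac12+\Z$ and $2\re v\in\lambda_2\Z$.
\end{itemize}

\begin{lem}\label{lem:an2}
$M$ is a real analytic subset of $\Pe^3$.
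\end{lem}

\begin{proof}
By symmetry, it suffices to work near a point $p\notin B_2$. The points $(\wp_1(u),\wp_1(u'),\wp_1(u+u'))$ form an algebraic surface in $(\Pe^1)^3$. Let $A$ be its trihomogeneous equation, and put
\[
G(z,w)=A\bigl(z_0,z_1;\ \bar z_0,\bar z_1;\ \wp_1(w-\tfrac i2)\bigr).
\]
Here we use affine coordinates near $p$ and a local holomorphic lift of $\wp_1$ to $\C^2\setminus\{0\}$. The function $G$ is a polynomial in $z,\bar z$, it is holomorphic in $w$, and it vanishes for $z\in B_1$. When $z_0/z_1=\wp_1(u)$, it vanishes exactly when $w-\frac i2\in\pm u\pm\bar u+\Lambda_1$. Separating real and imaginary parts gives two equivalences:
\begin{align}
G(z,v-\bar v)=0&\iff\text{(a) or (b) holds},\label{eq:G1}\\
G(z,r)=0&\iff r=0\text{ and }2\im u\in\tfrac12+\Z,\label{eq:G2}
\end{align}
the second one for real $r$ with $|r|<\lambda_1$.

Write $p_2/p_3=\wp_2(v_0)$. If $2v_0\notin\Lambda_2$, then $v$ is a holomorphic function of $z$ near $p$. There $M$ is the union of the analytic sets
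\[
\{G(z,v-\bar v)=0\}\quad\text{and}\quad\{G(z,0)=\sin(2\pi\re v/\lambda_2)=0\}.
\]

If $2v_0\in\Lambda_2$, then near $p$ we have $v=v_0\pm\nu$, where $\nu$ is small and $\nu^2$ is holomorphic in $z$. Since $v_0-\bar v_0\in i\Z\subset\Lambda_1$, \eqref{eq:G1} shows that each of the two equations $G(z,\pm(\nu-\bar\nu))=0$ expresses ``(a) or (b)''. Since $2\re v_0\in\lambda_2\Z$, \eqref{eq:G2} shows that each of the two equations $G(z,\pm(\nu+\bar\nu))=0$ expresses (c). So, near $p$, $M$ is the zero set of the product of the four functions $G(z,\pm\nu\pm\bar\nu)$. This product is even in $\nu$ and in $\bar\nu$ separately. Hence it is real analytic in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp} for $n=3$]
By Lemma \ref{lem:image}(1), $M$ is a Levi-flat hypersurface. The image of $N$ in $\C/\Lambda_1\times\C/\Lambda_2$ is compact and surjects onto each factor. The fibers of $Y\to\C^2$ are lines joining $B_1$ to $B_2$, with these two points removed. It follows that
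\[
\overline{M_{reg}}=\overline{\pi(N)}=\pi(N)\cup B_1\cup B_2 .
\]
In particular, every Levi leaf meets $\pi(N)$. It thus contains the image of an open piece of a connected surface $F^{-1}(c)$ with $c\in\R$.

The set $\pi(F^{-1}(c))$ does not change when we add to $c$ an element of the dense subgroup $\Z+\sqrt2\,\Z\subset\R$. So it is dense in $\overline{M_{reg}}$. By the identity principle, no nonzero homogeneous polynomial vanishes on the image of an open piece of $F^{-1}(c)$. This proves the assertions about the leaves.

Suppose that $M$ contains an algebraic surface $D$. By Baire's theorem, one of the conditions (a), (b), (c) holds on a connected smooth open piece of $\pi^{-1}(D)$, with a fixed sign and fixed integers. In cases (b) and (c), both $u$ and $v$ would be constant on a complex surface, which is impossible. In case (a), $v\pm u$ is constant, so $D$ contains the image of an open piece of some $F^{-1}(c)$ with $c\in\R$. We have just excluded this.

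Finally, suppose $M$ is the union of two real analytic subsets. One of them, say $M'$, contains $\pi(N)$, and hence also $B_1\cup B_2$. Take $y_0\in N\cap N_{1,k}$ lying over $(u,v)=(k\lambda_1/2,\,i/4)$. If $y=(z,u,v)\in N_{1,k}$ is near $y_0$, then $\bar u=k\lambda_1-u$. So $y'=(z,\bar u,v)$ is a point of $Y$ near $y_0$, and $F(y)=\overline{F(y')}$. Lemma \ref{lem:image}(2) and the identity principle give $\pi(N_{1,k})\subset M'$. The same argument applies to $N_{2,k}$. Hence $M'=M$, and $M$ is irreducible.
\end{proof}

\section{A connectedness theorem}\label{sec:conn}

Let $\mathcal X$ be the set of all irreducible germs of complex hypersurfaces in $\Pe^n$, and let $\iota:\mathcal X\to\Pe^n$ send a germ to its base point. If $Z$ is a hypersurface in an open subset of $\Pe^n$, the points of its normalization are its irreducible local components. So the normalization of $Z$ is a subset of $\mathcal X$. These subsets form an atlas, which makes $\mathcal X$ a Hausdorff normal complex space. A connected component of $\mathcal X$ is the full analytic continuation of any of its germs.

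We call a connected component $L$ of $\mathcal X$ \emph{complete} if each point of $\Pe^n$ has a neighborhood $V$ such that every connected component of $L\cap\iota^{-1}(V)$ is proper over $V$. The normalization of an irreducible algebraic hypersurface is complete. In general, a complete $L$ may have infinitely many components over $V$.

We normalize the Fubini--Study distance by $\sin\dist([x],[y])=|x\wedge y|/(|x||y|)$.

\begin{prop}\label{prop:conn}
Let $n\geq3$, and let $L_1,L_2$ be complete components of $\mathcal X$. For every $\epsilon\in(0,\pi/2)$, the set
\[
\{(a_1,a_2)\in L_1\times L_2:\ \dist(\iota(a_1),\iota(a_2))<\epsilon\}
\]
is connected.
\end{prop}

For compact $L_j$ this is a case of the connectedness theorems of Barth \cite{barth} and Fulton--Hansen \cite{fh}. To dispense with compactness, we use the bumping method of Andreotti and Grauert \cite{ag}. The local step is a statement of Hartogs type, whose proof we include.

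\begin{lem}\label{lem:local}
Let $A$ be a normal complex space of pure dimension $k\geq2$, and let $\iota:A\to\C^m$ be holomorphic with discrete fibers, with $\iota(a)=0$. Let $\psi$ be a smooth real function near $0$, with $\psi(0)=0$, whose Levi form at $0$ has at least $m-k+2$ positive eigenvalues. Then $a$ has arbitrarily small neighborhoods $A'$ such that $A'\cap\{\psi\circ\iota>0\}$ is nonempty and connected.
\end{lem}

\begin{proof}
Put $A^+=\{\psi\circ\iota>0\}$. Choose a surjective linear map $p:\C^m\to\C^{k-2}$ such that the Levi form is positive definite on $\ker p$. This is an open condition, so we may also assume that $\iota^{-1}(\ker p)$ has dimension two at $a$. By Taylor's formula, there are a holomorphic polynomial $q$ with $q(0)=0$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq:taylor}
\psi(z)\geq\re q(z)+\kappa|z|^2\qquad\text{for small }z\in\ker p.
\end{equation}
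After adding a small generic quadratic form to $q$ and decreasing $\kappa$, we may assume that the zero fiber of $f=(p,q)\circ\iota$ is a curve near $a$. Choose a holomorphic function $g$ such that $a$ is an isolated zero of $h=(f,g)$.

There are arbitrarily small connected neighborhoods $A'$ of $a$ such that
\[
h:A'\to\Delta_\delta^{k-1}\times\Delta_r
\]
is a finite branched covering of a polydisc, and remains one over a slightly larger polydisc. By \eqref{eq:taylor}, $\psi\circ\iota$ is positive on $f^{-1}(0)\setminus\{a\}$ and on $f^{-1}(0,\dots,0,s)$ for $s>0$. Take $\delta$ small with respect to $r$. By compactness, $A^+$ then contains $h^{-1}(\mathcal H)$ for a Hartogs figure
\[
\mathcal H=\bigl(\Delta_\delta^{k-1}\times\{r/2<|g|<r\}\bigr)\cup(\omega\times\Delta_r),
\]
where $\omega\subset\Delta_\delta^{k-1}$ is a small ball.

We claim that $h^{-1}(\mathcal H)$ is connected. Let $Z$ be one of its components, and let $w$ be a holomorphic function on $A'$ that separates the points of some unramified fiber of $h$. The polynomial $\prod_{y\in Z\cap h^{-1}(x)}(T-w(y))$, with the points counted with multiplicity, has coefficients holomorphic in $x\in\mathcal H$. They extend to the polydisc by Hartogs' theorem. Substituting $(x,T)=(h,w)$, we get a holomorphic function on $A'$ that vanishes on $Z$, hence everywhere. So the degree of the polynomial is the degree of $h$, and $Z=h^{-1}(\mathcal H)$.

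Now let $y\in A'\cap A^+$, and let $\Gamma$ be the fiber of $f$ through $y$ in $A'$. The curve $\iota(\Gamma)$ lies in a translate of $\ker p$, where $\psi$ is strictly plurisubharmonic. By the maximum principle, the component of $y$ in $\Gamma\cap A^+$ is not relatively compact in $\Gamma$. Hence it meets $h^{-1}(\mathcal H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
On $\Pe^n\times\Pe^n$, put $\theta=\dist$ and
\[
\psi=-\log\sin^2\theta=\log|x|^2+\log|y|^2-\log|x\wedge y|^2 .
\]
We first check that the Levi form of $\psi$ has at least $n+1$ positive eigenvalues where $0<\theta<\pi/2$. Take unit vectors $x,y$ with $\langle x,y\rangle=\cos\theta$. Consider the tangent vectors $(\xi_1+v,\xi_2+v)$, where $\xi_1\perp x$ and $\xi_2\perp y$ lie in the span of $x,y$, and $v$ is orthogonal to this span. They form a space of dimension $n+1$. On it, the Levi form equals
\[
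|\xi_1|^2+|\xi_2|^2+2|v|^2-\frac{|v\wedge(y-x)|^2}{\sin^2\theta}
=|\xi_1|^2+|\xi_2|^2+\frac{2\cos\theta}{1+\cos\theta}\,|v|^2,
\]
which is positive definite. Lemma \ref{lem:local}, with $m=2n$ and $k=2n-2$, asks for four positive eigenvalues. These are available because $n\geq3$.

Let $X=L_1\times L_2$, regard functions on $\Pe^n\times\Pe^n$ as functions on $X$, and put $X_c=\{\psi>c\}$. The set $X_0=\{\langle x,y\rangle\neq0\}$ is the complement of a proper analytic subset of $L_1\times\bar L_2$, so it is connected. It therefore suffices to prove, for $0<c'<c$, that every locally constant function $X_c\to\{0,1\}$ extends uniquely to a locally constant function on $X_{c'}$.

Choose finitely many smooth functions $\phi_j\geq0$ on $\Pe^n\times\Pe^n$, with $\sum\phi_j\leq1$ everywhere and $\sum\phi_j=1$ on $\{c'\leq\psi\leq c\}$. We require each $\phi_j$ to have compact support in an open set $V_j\subset\{0<\theta<\pi/2\}$ over which every component of the preimage in $X$ is proper. For small $\delta>0$, all the functions $\psi+\sum\tau_j\phi_j$ with $0\leq\tau_j\leq\delta$ still have $n+1$ positive eigenvalues. If $b$ and $b-\delta$ lie in $[c',c]$, then
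\[
X_{b-\delta}=\Bigl\{\psi+\delta\sum\phi_j>b\Bigr\}.
\]
So we pass from $X_c$ to $X_{c'}$ in finitely many steps, each of which increases one coefficient $\tau_j$. Such a step changes the set only over $V_j$, and it can be treated separately on each component $A$ of the preimage of $V_j$.

We are reduced to the following situation. On $A$ we have functions $\psi_\tau=\psi_0+\tau\phi$, for $0\leq\tau\leq\delta$, to which Lemma \ref{lem:local} applies at every point, and $\phi\geq0$ has \emph{compact} support. Put $\Omega_\tau=\{\psi_\tau>b\}\subset A$. We must show that a locally constant $\chi:\Omega_0\to\{0,1\}$ extends uniquely to $\Omega_\delta$.

A component of $\Omega_\tau$ that misses $\Omega_0$ lies in the support of $\phi$. Then $\psi_\tau$ has a local maximum on it, contrary to Lemma \ref{lem:local}. So extensions are unique. It follows that there is a largest $\tau\leq\delta$ such that $\chi$ extends to $\Omega_\tau$.

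By Lemma \ref{lem:local}, $\chi$ then extends to a locally constant function on the closed set $\{\psi_\tau\geq b\}$, and hence on a neighborhood of this set. If $\tau<\delta$, the neighborhood contains $\Omega_{\tau'}$ for some $\tau'>\tau$, because $\phi$ has compact support. This contradicts the choice of $\tau$. Thus $\tau=\delta$.
\end{proof}

\section{Levi foliations}\label{sec:fol}

We use the definition of \cite{fmr}. A singular Levi foliation $\G$ is given by local real analytic $1$-forms $\eta=\sum a_j(z,\bar z)\,dz_j$ of type $(1,0)$, not identically zero. On overlaps they differ by nowhere vanishing real analytic factors. Their zeros form the set $\sing(\G)$, and outside this set their kernels are integrable. We identify two foliations that agree on a dense open set.

A complex hypersurface is \emph{invariant} if $\eta$ restricts to zero on its regular part. An irreducible invariant germ at a point outside $\sing(\G)$ is the germ of the leaf through that point. From now on, $n\geq3$.

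\subsection*{Segre varieties of a foliation}

By compactness, there is $\epsilon>0$ such that the forms $\eta$ complexify to
\[
W=\{(z,w)\in\Pe^n\times\overline{\Pe^n}:\ \dist(z,w)<\epsilon\}.
\]
We obtain covectors $\eta(z,\bar w)\in T_z^*\Pe^n$, holomorphic on $W$ and locally defined up to nowhere vanishing factors. For $z\in\Pe^n$, put
\[
\Sigma_z=\{w\in B(z,\epsilon):\ \eta(z,\bar w)\wedge\eta(z,\bar z)=0\}.
\]
This is a complex analytic subset of the ball $B(z,\epsilon)$. We call $z$ \emph{degenerate} if $\Sigma_z$ is the whole ball. Singular points of $\G$ are degenerate. Locally, the set $D$ of degenerate points is the common zero set of a family of real analytic functions defined on one open set. So $D$ is closed and satisfies the identity principle.

If $D=\Pe^n$, then $\G$ is holomorphic: near any point it is defined by a nonzero holomorphic form $\eta(\cdot,\bar w_0)$. Conversely, if $\G$ is holomorphic on some open set, polarization shows that $D$ has interior points, so $D=\Pe^n$. In the next three lemmas and in the constructions that accompany them, \emph{we assume that $\G$ is not holomorphic}. Then $D$ is nowhere dense.

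\begin{lem}\label{lem:alg}
Every leaf through a point outside $D$ lies in an algebraic hypersurface.
\end{lem}

\begin{proof}
Let $L$ be the component of $\mathcal X$ that contains the germ of the leaf at this point. By the identity principle, all germs in $L$ are invariant, and $L\cap\iota^{-1}(D)$ is nowhere dense in $L$.

Let $Z$ be a smooth invariant germ. Polarizing the equation $\eta(z,\bar z)|_{T_zZ}=0$, we find $\eta(z,\bar w)|_{T_zZ}=0$ for all nearby $z,w\in Z$. Since $T_zZ$ is a hyperplane,
\begin{equation}\label{eq:segre}
\eta(z,\bar w)\wedge\eta(z,\bar z)=0\qquad\text{for }z,w\in Z.
\end{equation}

Let $V$ be a ball of radius $\epsilon/2$, and let $A$ be a component of $L\cap\iota^{-1}(V)$. Choose a smooth germ in $A$ based at a point $z\notin D$. By \eqref{eq:segre} and the identity principle, $\iota(A)$ lies in the proper analytic subset $\Sigma_z\cap V$ of $V$. So $A$ is the normalization of an irreducible component of $\Sigma_z\cap V$. This shows that $L$ is complete.

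By Proposition \ref{prop:conn}, the open subset $\{\dist<\epsilon\}$ of the normal space $L\times L$ is connected, and hence so is its regular part. The real analytic identity \eqref{eq:segre} holds on an open piece of it, and therefore on all of it. This means that
\[
\iota(L)\cap B(z,\epsilon)\subset\Sigma_z\qquad\text{for every }z\in\iota(L).
\]
Thus, for $V$ and $z$ as above, \emph{all} the components of $L\cap\iota^{-1}(V)$ map onto irreducible components of the single analytic set $\Sigma_z\cap V$. So $\iota(L)$ is a closed analytic hypersurface of $\Pe^n$. It is algebraic by Chow's theorem.
\end{proof}

\subsection*{The surface of leaves}

Take a flow box $U\subset\Pe^n\setminus D$. For each $d$, the plaques on which some nonzero homogeneous polynomial of degree $d$ vanishes form a closed set. By Lemma \ref{lem:alg} and Baire's theorem, this set has interior points for some $d$. Take the least such $d$. After shrinking $U$, each plaque is annihilated by a polynomial of degree $d$ that is irreducible and unique up to a scalar.

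Let $\Pe^N$ be the projective space of homogeneous polynomials of degree $d$. For $u\in\Pe^N$, we write $R_u$ for a representative and $L_u=\{R_u=0\}$.

In any affine chart, a polynomial vanishes on the leaf through a regular point $z$ if and only if all its iterated derivatives along the vector fields $a_j\partial/\partial z_k-a_k\partial/\partial z_j$, including the one of order zero, vanish at $z$. This is a system of linear equations whose coefficients are real analytic, also across $\sing(\G)$. The generic dimension of the space of solutions is the same in overlapping charts, and it equals one on $U$. So, near every point of $\Pe^n$, Cramer's rule gives a real analytic vector that spans this space generically. These vectors are proportional on overlaps. Complexifying them, and decreasing $\epsilon$, we obtain a meromorphic map
\[
\Psi:W\dashrightarrow\Pe^N,\qquad\text{with }z\in L_{\Psi(z,w)}.
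\]
For generic $z$, the hypersurface $L_{\Psi(z,z)}$ contains the leaf through $z$. Let $I$ be the indeterminacy set of $\Psi$.

Let $W^\circ$ be the set of pairs $(z,w)$ such that $(z,w)\notin I$, the polynomial $R_{\Psi(z,w)}$ is irreducible and has nonzero differential at $z$, and the same three conditions hold for $(w,z)$. It is the complement of a proper analytic subset of $W$, so it is connected. After shrinking $U$, we may assume that $(z,z)\in W^\circ$ for all $z\in U$.

Each $L_u$ contains at most countably many plaques. So, after shrinking $U$ again, $z\mapsto\Psi(z,z)$ identifies the space of plaques with a connected embedded real analytic surface $S\subset\Pe^N$. If $S$ were a complex curve, the implicit function theorem applied to the equation $R_u(z)=0$, $u\in S$, would make $\Psi(z,z)$ a holomorphic first integral on some open set. This has been excluded. We may therefore assume that $S$ is totally real.

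\begin{lem}\label{lem:const}
Let $(z,w)\in W^\circ$, $u=\Psi(z,w)$ and $u'=\Psi(w,z)$. Then the set $\bigl((L_u\times L_{u'})\cap W\bigr)\setminus I$ is connected, and $\Psi$ equals $u$ on it.
\end{lem}

\begin{proof}
Consider the quadruples $(z,w,z',w')$ with $(z,w)\in W^\circ$, $z'\in L_{\Psi(z,w)}$ and $w'\in L_{\Psi(w,z)}$. Near the connected set $\{z'=z,\ w'=w\}\cong W^\circ$, they form a complex submanifold of $W^\circ\times W$. In it, the set $\{w=z,\ w'=z'\}$ is totally real of maximal dimension.

On this totally real set, for $z\in U$ and $z'$ near $z$, we have $\Psi(z',z')=\Psi(z,z)$, because $z$ and $z'$ lie on the same plaque. By polarization, $\Psi(z',w')=\Psi(z,w)$ for all quadruples near $\{z'=z,\ w'=w\}$.

Hence $\Psi=u$ on an open piece of $(L_u\times L_{u'})\cap W$. By Proposition \ref{prop:conn}, applied to the normalizations of $L_u$ and $L_{u'}$, this analytic subset of $W$ is irreducible. Both assertions follow.
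\end{proof}

For $t\in S$, take real analytic coordinates $(r_1,r_2)$ on $S$ centered at $t$. For $s\in S$ near $t$, write
\[
R_s=R_t+r_1Q_1+r_2Q_2+O(|r|^2).
\]
Since $S$ is totally real, $R_t,Q_1,Q_2$ are linearly independent over $\C$. They span a projective plane $\Pi_t\subset\Pe^N$. As $R_t$ is irreducible, $\varphi_t=Q_1/Q_2$ is a nonconstant rational function on $L_t$.

\begin{lem}\label{lem:plane}
$S$ is contained in $\Pi_t$.
\end{lem}

\begin{proof}
\emph{Step 1: a point common to two leaves.} The function $\varphi_t$ takes all but finitely many values on any nonempty Zariski open subset of $L_t$. So we can choose a smooth point of $L_t$ at which $Q_2\neq0$, $d\varphi_t\neq0$ and $\varphi_t$ is real. In a small neighborhood of this point, the hypersurfaces $L_s$, for $s$ near $t$, are graphs $\Omega_s$ over a fixed polydisc.

The set $(L_t\times L_t)\cap W$ is irreducible and meets $W^\circ$. So there is $z_0\in\Omega_t$ such that $(z_0,x)\in W^\circ$ for all $x$ outside a proper complex analytic subset of $\Omega_t$. Choose such a point $x_0$ on the real hypersurface $\{\varphi_t\in\R\}$.

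Let $s\in S$ have coordinates $(r,-\lambda r)$. On $\Omega_t$ we have
\[
R_s/(rQ_2)=\varphi_t-\lambda+O(r).
\]
If $r>0$ is small and $\lambda$ is close to $\varphi_t(x_0)$, this function has a zero $x$ close to $x_0$. The points $s$ obtained in this way fill an open subset of $S$. By the identity principle, it suffices to prove that they lie in $\Pi_t$.

Fix such an $s$, and the corresponding point $x\in\Omega_t\cap\Omega_s$. Put
\[
B=B(x,\epsilon),\qquad B^\circ=\{z\in B:\ (z,x)\in W^\circ\}.
\]
The complement of $B^\circ$ in $B$ is analytic. Since $W^\circ$ is open, $B^\circ$ meets both $\Omega_t$ and $\Omega_s$ near $z_0$. So it is dense in both.

\emph{Step 2: an algebraic curve through $t$ and $s$.} The map $\Theta=\Psi(\cdot,x)$ is meromorphic on $B$. For $z\in B^\circ$ we have $x\in L_{\Psi(x,z)}$, so Lemma \ref{lem:const} gives
\begin{equation}\label{eq:theta}
\Theta=u\ \text{ on }L_u\cap B^\circ,\qquad\text{for every }u\in\Theta(B^\circ).
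\end{equation}
In particular, $\Theta$ has rank at most one. Applied at points $(y,y)$ with $y\in U$, the same lemma gives $\Theta=t$ on $L_t\cap B^\circ$ and $\Theta=s$ on $L_s\cap B^\circ$.

Let $\mu:\tilde B\to B$ be a proper modification, with $\tilde B$ smooth, on which $\Theta$ becomes a holomorphic map $\tilde\Theta$. The fiber $\mu^{-1}(x)$ is compact and connected, and its image contains the two points $t$ and $s$. So one of its irreducible components is mapped onto an irreducible algebraic curve $C\subset\Pe^N$. Near a generic point of that component, $\tilde\Theta$ has constant rank one, and therefore takes values in $C$. By the identity principle, $\tilde\Theta(\tilde B)=C$. In particular, $t,s\in C$.

\emph{Step 3: $C$ is a line.} The fibers of $\tilde\Theta:\tilde B\to C$ are hypersurfaces. At most countably many of them lie in the proper analytic subset $\mu^{-1}(B\setminus B^\circ)$. So $C\setminus\Theta(B^\circ)$ is countable.

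The generic $R_u$ with $u\in C$ is irreducible, so the divisor $\{(u,z):R_u(z)=0\}$ in $C\times\Pe^n$ is reduced. Hence a generic point $z\in\Pe^n$ lies on $L_u$ for exactly $\deg C$ points $u\in C$. Choose such a $z$ in $B^\circ$, outside the countably many $L_u$ with $u\in C\setminus\Theta(B^\circ)$. By \eqref{eq:theta}, all these $\deg C$ points are equal to $\Theta(z)$. Thus $\deg C=1$.

\emph{Step 4: $C$ lies in $\Pi_t$.} Let $T$ be the germ at $t$ of the smooth complex surface that complexifies $S$. Its projective tangent plane at $t$ is $\Pi_t$. Let $h$ be a holomorphic germ at $t$ that vanishes on $T$.

By Lemma \ref{lem:const}, $h\circ\Psi$ is holomorphic in a neighborhood in $W$ of the connected set $((L_t\times L_t)\cap W)\setminus I$. By polarization, it vanishes near the points $(y,y)$ with $y$ in the plaque $t$. So it vanishes near the whole set.

Therefore $\Theta$ maps a neighborhood of any point of $L_t\cap B^\circ$ into $T$. Since $\Theta$ is nonconstant, the germ of the line $C$ at $t$ lies in $T$. Hence $C\subset\Pi_t$, and $s\in\Pi_t$.
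\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Suppose that $\G$ is not holomorphic. By Lemma \ref{lem:plane}, $S$ lies in a projective plane $\Pi$, and $\Pi_t=\Pi$ for all $t\in S$. We show that $S$ is an open piece of a real form of $\Pi$.

For $t\in S$, let $p_t:\Pi\setminus\{t\}\to\Pe^1$ be the projection from $t$. Normalize it so that $p_t(s)=\lambda$ when $R_s$ is proportional to $Q_1-\lambda Q_2$ modulo $R_t$. Then $L_s$ contains the level $\varphi_t=p_t(s)$ of $L_t$.

Suppose that $p_t|_S$ had real rank two at some point. Then a nonempty open subset of $L_t$ would be covered by invariant hypersurfaces $L_s$ with $s\neq t$. This is impossible, since regular points of $\G$ are dense in $L_t$. So $p_t|_S$ has rank at most one.

The map $p_t|_S$ extends analytically to the real blow-up of $S$ at $t$. The extension sends the exceptional circle diffeomorphically onto the circle $\R\cup\{\infty\}$. By the rank theorem and the identity principle, $p_t(S\setminus\{t\})$ lies in this circle.

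Take two distinct points $t,t'\in S$, and send the line through them to infinity. In suitable affine coordinates $(u_1,u_2)$ on $\Pi$, the projections from $t$ and $t'$ are $u_1$ and $u_2$. Each of them maps $S$ into a circle through $\infty$, that is, into a real line. After an affine change of each coordinate, we get $S\subset\R\Pe^2$.

Thus the linear system $\Pi$ has a basis $P=(P_0,P_1,P_2)$ such that every plaque of $U$ lies in a hypersurface $c\cdot P=0$ with $c$ real. Since $\varphi_t$ is nonconstant, the rational map $P$ sends $L_t$ onto a dense subset of a line. This line varies with $t$, so $P$ is dominant.

At a generic point of $U$, the vectors $P$ and $\bar P$ are linearly independent, and $c\cdot P=c\cdot\bar P=0$. So $c$ is proportional to the vector product $P\times\bar P$. The tangent space of the leaf is then the kernel of
\[
(P\times\bar P)\cdot dP=\det(P,\bar P,dP).
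\]
By analyticity, this form is proportional to $\eta$ on all of $\Pe^n$. This proves (2).

It remains to see that (1) and (2) exclude each other. In case (2), the points of $P^{-1}(\R\Pe^2)$ at which $P$ is a submersion form a real submanifold of dimension $2n-2$. It is nonempty, because $\R\Pe^2$ is Zariski dense in $\Pe^2$. Infinitely many invariant hypersurfaces pass through each of its points, so it lies in the singular set of any form that defines $\G$. On the other hand, a holomorphic foliation can be defined by forms whose zeros have real dimension at most $2n-4$. This completes the proof, and also proves the Corollary.
\end{proof}

\begin{example}
Every dominant rational map $P:\Pe^n\dashrightarrow\Pe^2$ occurs in Theorem \ref{thm:fol}. Indeed, multiplying $P$ by a holomorphic unit $g$ multiplies $\det(P,\bar P,dP)$ by $g^2\bar g$, so the local forms patch together. At a point where the form is nonzero, $c=iP\times\bar P$ is a nonzero real vector. The hypersurface $c\cdot P=0$, with $c$ now held fixed, passes through that point and is an integral manifold of the kernel.

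Lion's example consists of the lines of $\C^2$ that join $(0,z)$ to $(1,Az)$, where $A$ is an $\R$-linear automorphism of $\C$ that is not $\C$-linear. These lines form a totally real affine plane in the dual projective plane. So this example is projectively equivalent to the foliation of $\Pe^2$ by the lines defined over $\R$.
\end{example}

\end{document}
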